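\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\FF}{\mathbb F}
\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sym}{Sym}

\title{Set Stabilizers and Trivalent Graph Isomorphism\\ in Sublinear Parallel Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that set stabilizers in nilpotent permutation groups of degree $n$ can be computed by uniform circuits of polynomial size and depth $\sqrt n\,(\log n)^{O(1)}$.
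The same bounds hold for intersections of nilpotent groups, for centralizers in them, and for the canonization of strings under $p$-groups.
As a second result, we obtain these bounds for isomorphism testing and canonization of $n$-vertex graphs of maximum degree three.

Polynomial-time algorithms for these problems date from the early 1980s, and it is a long-standing question whether they can be parallelized.
To our knowledge, no circuits of polynomial size and depth $n^{1-\varepsilon}$ were known, even for set stabilizers in $2$-groups.
We do not reach polylogarithmic depth, so membership in $\NC$ remains open.
\end{abstract}

\section{Introduction}

Graphs of maximum degree three, or \emph{trivalent graphs}, are the simplest case of Luks's theorem that isomorphism of bounded-degree graphs is decidable in polynomial time~\cite{Luks82}.
The automorphisms of a connected trivalent graph that fix an edge form a $2$-group.
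Luks used this to reduce isomorphism testing to computing set stabilizers in permutation $2$-groups, which he solved by divide and conquer.
Soon afterwards the method was extended to canonical forms~\cite{BabaiL83}, and the running time for trivalent graphs was lowered to $O(n^3\log n)$~\cite{GalilHLSW87}.

The parallel complexity of these problems is much less well understood.
Membership testing and \emph{pointwise} stabilizers in permutation groups were placed in $\NC$ in a series of papers~\cite{LuksM88,Luks86,BabaiLS87}, and Luks~\cite{Luks86} deduced an $\NC$ isomorphism test for graphs with bounded color classes.
Set stabilizers and trivalent graphs have resisted these methods.
Isomorphism of bounded-degree graphs is one of the open problems of Greenlaw, Hoover and Ruzzo~\cite{GreenlawHR95}: it is known neither to be in $\NC$ nor to be $\mathsf P$-complete.
Later work gave logarithmic-space algorithms for planar graphs~\cite{DattaLNTW09} and graphs of bounded tree width~\cite{ElberfeldS17}, and recently Levet~\cite{Levet26} parallelized Luks's algorithm for graphs whose order is logarithmic in the size of the circuit.
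For groups of degree $n$ and trivalent graphs of order $n$, however, the known polynomial-time algorithms descend through a chain of subgroups, one subgroup after the other, and this chain can have length $\Omega(n)$.

We show that $O(\sqrt n)$ steps suffice, each of which is in $\NC$.
Throughout, $\tO$ hides factors that are polylogarithmic in the input length.

\begin{theorem}\label{thm:groups-intro}
Given nilpotent groups $G,H\le\Sym(\Omega)$ with $|\Omega|=n$, the following can be computed by uniform circuits of polynomial size and depth $\tO(\sqrt n)$:
\begin{enumerate}[label=(\alph*)]
\item the stabilizer in $G$ of a given subset of $\Omega$ or, more generally, of a given coloring of $\Omega^r$ for fixed $r$;
\item the intersection $G\cap H$;
\item the centralizer in $G$ of a given set of permutations of $\Omega$.
\end{enumerate}
\end{theorem}

For $p$-groups we also compute transporters and canonical forms (Theorem~\ref{thm:strings}).
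The bound on the size is an essential part of the statement.
Enumerating the cosets of a subgroup with small orbits also shortens the chain, but at the price of $2^{n^{\Omega(1)}}$ processors.

Our proof views a coloring as a vector over $\FF_p$, on which a $p$-group $G$ acts by unitriangular matrices.
One can then fix the coordinates one at a time, as in Schwingel's algorithm for unipotent groups~\cite{Schwingel00} (see also~\cite{EickLO02}).
To go faster, we choose a normal subgroup $N$ with orbits of size at most $\sqrt n$ and index $p^{O(\sqrt n)}$.
The coordinates fall into $O(\sqrt n)$ intervals on which $N$ acts by translations.
Removing the translations of a normal subgroup by linear algebra is a device from Luks's algorithms for solvable matrix groups~\cite{Luks92}.
Our observation is that it can be applied speculatively.
We try to fix a whole interval using $N$ alone, and at the first coordinate where this fails, the image of the current group in $G/N$ shrinks.
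So there are only $O(\sqrt n)$ successes and $O(\sqrt n)$ failures.
A dichotomy of a similar kind underlies the parallel algorithm for matroid bases of Karp, Upfal and Wigderson~\cite{KarpUW88}.

Theorem~\ref{thm:groups-intro} does not by itself yield a fast algorithm for trivalent graphs.
Luks's reduction computes one stabilizer for each layer of a breadth-first search, and there may be $\Omega(n)$ layers.
Instead, we first construct a single $2$-group that contains all automorphisms fixing a given edge, an idea that also appears in the sequential algorithm of Galil et al.~\cite{GalilHLSW87}.
We show how to construct such a group canonically in $\NC$, which gives our second result.

\begin{theorem}\label{thm:graphs-intro}
A canonical labeling and the automorphism group of a trivalent graph with $n$ vertices can be computed by uniform circuits of polynomial size and depth $\tO(\sqrt n)$.
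In particular, isomorphism of trivalent graphs can be decided within these bounds.
\end{theorem}

These theorems fall short of deciding whether the problems are in $\NC$, and they do not cover graphs of degree four or more.

Section~\ref{sec:prelim} collects notation and the parallel algorithms that we use.
In Section~\ref{sec:flags} we construct the subgroup $N$ and a basis adapted to it.
The stabilizer algorithm and the proof of Theorem~\ref{thm:groups-intro} follow in Section~\ref{sec:alg}.
Theorem~\ref{thm:graphs-intro} is proved in Section~\ref{sec:graphs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and Strings}

We write $[n]=\{1,\dots,n\}$ and compose maps from right to left.
Input graphs are finite, simple and undirected.
A \emph{canonical labeling} assigns to each graph $X$ of order $n$ a bijection $\kappa_X\colon V(X)\to[n]$ such that $\kappa_X(X)=\kappa_Y(Y)$ whenever $X\cong Y$.

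An \emph{$r$-ary string} is a map $x\colon\Omega^r\to\Sigma$, where $\Sigma$ is a finite alphabet that is listed in the input.
Permutations of $\Omega$ act on strings by $(gx)(g\alpha_1,\dots,g\alpha_r)=x(\alpha_1,\dots,\alpha_r)$.
For $G\le\Sym(\Omega)$ we let $\Iso_G(x,y)=\{g\in G\mid gx=y\}$ and $\Aut_G(x)=\Iso_G(x,x)$.

\subsection{Parallel Computation}

All circuits are logspace-uniform Boolean circuits of bounded fan-in.
A function is in $\NC$ if it has such circuits of polynomial size and polylogarithmic depth.
Distances and connected components in graphs, sorting, and products of lists of permutations or matrices are in $\NC$.
The primes that occur below are bounded by the input length.

\begin{theorem}[\cite{BorodinGH82,Mulmuley87}]\label{thm:linalg}
Computing the rank of a matrix over $\FF_p$, and computing the solution space of a linear system over $\FF_p$, are in $\NC$.
\end{theorem}

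Hence sums and intersections of subspaces are in $\NC$.
By computing the ranks of all prefixes of a list of vectors, we can select those vectors that are not spanned by their predecessors.

We order $\FF_p$ by $0<1<\dots<p-1$ and $\FF_p^m$ lexicographically.
The least element of an affine subspace $y+T$ can be found in $\NC$.
Indeed, call $i$ a \emph{pivot} if some vector of $T$ has its first nonzero entry in position $i$.
The pivots are determined by the ranks of the projections of $T$ to the initial segments of $[m]$, and the least element is the unique vector of $y+T$ that vanishes at all pivots.

\subsection{Group Theory}

Groups are represented by generators, and cosets by a group and one element.
For a subspace $W$ of an $\FF_pG$-module and a subgroup $H\le G$, let $[W,H]$ be the span of all vectors $hw-w$ with $h\in H$ and $w\in W$.
We set $[W,H;0]=W$ and $[W,H;j+1]=[[W,H;j],H]$.
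If $H$ is a $p$-group and $W\ne0$ is $H$-invariant, then $[W,H]$ is a proper $H$-invariant subspace of $W$.
In particular, $[W,H;\dim W]=0$.

We need only one result on permutation groups in parallel, and only for $p$-groups.

\begin{theorem}[\cite{BabaiLS87}; for nilpotent groups \cite{LuksM88}]\label{thm:pointwise}
Given $G\le\Sym(\Omega)$ and $\Delta\subseteq\Omega$, the pointwise stabilizer of $\Delta$ in $G$ can be computed in $\NC$.
\end{theorem}

\begin{lemma}\label{lem:toolkit}
Given $G\le\Sym([n])$, the following can be computed in $\NC$:
\begin{enumerate}[label=(\alph*)]
\item\label{it:gens} a generating set of $G$ with at most $n^2$ elements;
\item\label{it:kernel} the kernel of a homomorphism from $G$ to $\Sym(\Delta)$ or to $\FF_p^k$ that is given by the images of the generators;
\item\label{it:preimage} for such a homomorphism to $\FF_p^k$, a preimage of a given vector in its image.
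\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{it:gens}, compute for all $i\in[n]$ the pointwise stabilizer $G_i$ of $[i-1]$.
For every $j$ in the $G_i$-orbit of $i$, select an element of $G_i$ that maps $i$ to $j$.
Together, these elements generate $G$.
They are found by doubling: after $k$ steps we store, for each pair of points, a product of at most $2^k$ generators of $G_i$ that maps the first point to the second, if one exists.

For \ref{it:kernel}, let $G$ act on the disjoint union of $[n]$ and $\Delta$, and apply Theorem~\ref{thm:pointwise}.
The group $\FF_p^k$ acts faithfully on $[k]\times\FF_p$, so the second case reduces to the first.
For \ref{it:preimage}, write the vector as a linear combination of the images of the generators, and multiply the corresponding powers of the generators.
\end{proof}

\section{Adapted Bases}\label{sec:flags}

In this section we prepare the data on which our algorithm runs.
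We begin with a normal subgroup that has both small orbits and small index.

\begin{lemma}\label{lem:blocks}
Given a $p$-group $G\le\Sym(\Omega)$ of degree $n$ and an integer $s\in[n]$, one can compute in $\NC$ a $G$-invariant partition $\CB$ of $\Omega$ into parts of size at most $s$ such that the kernel $N$ of the action of $G$ on $\CB$ satisfies $\log_p|G:N|\le 2n/s$.
\end{lemma}

\begin{proof}
Each orbit of size at most $s$ becomes a part.
Let $O$ be a larger orbit and $\alpha\in O$.
The stabilizer $G_\alpha$ is a proper subgroup of a $p$-group, so it has index $p$ in some subgroup of $G$.
Thus $O$ has an invariant partition into parts of size $p$.
To find one, compute for every $\beta\in O\setminus\{\alpha\}$ the connected components of the graph on $O$ whose edge set is the orbit of $\{\alpha,\beta\}$.
They form the finest invariant partition in which $\alpha$ and $\beta$ lie in the same part, so for some $\beta$ they have size $p$.
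We pass to the action on the parts and repeat.
After at most $\log_2n$ repetitions we have an invariant partition of $O$ into parts of size $p^i$, where $p^i\le s<p^{i+1}$.

The number $q$ of parts that are moved by $G$ is at most $pn/s$.
Since $|G:N|$ is a power of $p$ that divides $q!$, we get $\log_p|G:N|\le q/(p-1)\le2n/s$.
\end{proof}

The next lemma explains why small orbits are useful.

\begin{lemma}\label{lem:length}
Let $N\le\Sym(\Omega)$ be a $p$-group with orbits of size at most $s$, and let $V=\FF_p^{\Omega^r\times\Sigma}$, where $N$ acts trivially on $\Sigma$.
Then $[V,N;r(s-1)+1]=0$.
\end{lemma}

\begin{proof}
Let $W=\FF_p^\Omega$ and $W_i=[W,N;i]$.
As $W$ is a direct sum of $N$-invariant subspaces of dimension at most $s$, we have $W_s=0$.
The module $V$ is a direct sum of copies of $W^{\otimes r}$.
Let
\[F_j=\sum_{i_1+\dots+i_r\ge j}W_{i_1}\otimes\dots\otimes W_{i_r}.\]
If $w_k\in W_{i_k}$ and $\nu\in N$, then $\nu w_k-w_k\in W_{i_k+1}$.
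Expanding $\nu w_1\otimes\dots\otimes\nu w_r$ shows that $[F_j,N]\subseteq F_{j+1}$.
Finally, $F_0=W^{\otimes r}$ and $F_{r(s-1)+1}=0$.
\end{proof}

Let $G$ be a $p$-group acting on a set $D$ of size $m$, let $V=\FF_p^D$, and let $N\trianglelefteq G$.
An \emph{adapted basis} for $(G,N)$ consists of a basis $e_1,\dots,e_m$ of $V$ and a set of \emph{breakpoints} $0=b_0<b_1<\dots<b_L=m$ such that the subspaces $U_t=\langle e_{t+1},\dots,e_m\rangle$ satisfy
\begin{enumerate}[label=(B.\arabic*),leftmargin=*]
\item\label{it:B1} $[U_t,G]\subseteq U_{t+1}$ for $0\le t<m$, and
\item\label{it:B2} $[U_{b_j},N]\subseteq U_{b_{j+1}}$ for $0\le j<L$.
\end{enumerate}
We call $L$ its \emph{length}.
By \ref{it:B1}, every $U_t$ is $G$-invariant.
Note that $y-z\in U_t$ if and only if $y$ and $z$ agree in their first $t$ coordinates.

\begin{lemma}\label{lem:basis}
Given the permutations of $D$ induced by generators of $G$ and of $N$, an adapted basis can be computed in $\NC$.
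Its length is the least $L$ such that $[V,N;L]=0$.
\end{lemma}

\begin{proof}
Let $V_j=[V,N;j]$ and $Y_i=[V,G;i]$.
These subspaces are $G$-invariant, since $N$ is normal.
We first compute them.
If $S$ generates a group $H$ and $W$ is $H$-invariant, then $[W,H]=\sum_{h\in S}(h-1)W$, because $(hh'-1)w=(h-1)h'w+(h'-1)w$.
By induction, $[V,H;j]=E_jV$, where $E_j$ is the span of all products of $j$ matrices $h-1$ with $h\in S$.
The space $E_{j+j'}$ is spanned by the products of a basis element of $E_j$ and a basis element of $E_{j'}$.
So bases of $E_1,\dots,E_m$, each with at most $m^2$ elements, are obtained in $\lceil\log_2m\rceil$ doubling steps.

Now let $Z_{j,i}=V_{j+1}+(V_j\cap Y_i)$ for $0\le j<L$ and $0\le i\le m$.
Then
\[V_j=Z_{j,0}\supseteq Z_{j,1}\supseteq\dots\supseteq Z_{j,m}=V_{j+1}
\qquad\text{and}\qquad[Z_{j,i},G]\subseteq Z_{j,i+1}\quad(i<m).\]
Together these subspaces form a chain from $V$ to $0$, and $G$ acts trivially on its factors.
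We list bases of the members of the chain, starting with the smallest, and discard every vector that is spanned by its predecessors.
Let $e_m,e_{m-1},\dots,e_1$ be the remaining list.
Every $Z_{j,i}$ is one of the subspaces $U_t$, which implies \ref{it:B1}.
With $b_j=m-\dim V_j$ we have $U_{b_j}=V_j$, which implies \ref{it:B2}.
\end{proof}

\section{The Stabilizer Algorithm}\label{sec:alg}

We now use an adapted basis to compute the least vector in an orbit, together with its stabilizer.
Fix a $p$-group $G\le\Sym(\Omega)$, a $G$-invariant partition $\CB$ of $\Omega$, and the kernel $N$ of the action on $\CB$.
Let $V=\FF_p^{\Omega^r\times\Sigma}$ and $m=\dim V$, and fix an adapted basis for $(G,N)$ of length $L$.
Coordinates and the lexicographic order refer to this basis.
Let $x\in V$, and let $x^*$ be the least vector in the orbit $Gx$.

A \emph{state} is a triple $(t,\sigma,K)$ with $0\le t\le m$, $\sigma\in G$ and $K\le G$ such that $y=\sigma x$ satisfies
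\begin{enumerate}[label=(S.\arabic*),leftmargin=*]
\item\label{it:S1} $y-x^*\in U_t$, and
\item\label{it:S2} $K=\{g\in G\mid gy-y\in U_t\}$.
\end{enumerate}
In every state, $x^*$ is the least vector of $Ky$.
Indeed, $x^*=gy$ for some $g\in G$, and \ref{it:S1} forces $g\in K$.
The triple $(0,1,G)$ is a state, and in a state with $t=m$ we have $\sigma x=x^*$ and $K$ is the stabilizer of $x^*$.
The following lemma describes one round of the algorithm.

\begin{lemma}\label{lem:round}
Let $(t,\sigma,K)$ be a state with $t<m$, and let $b$ be the least breakpoint larger than $t$.
One can compute in $\NC$ a state $(\hat t,\hat\sigma,\hat K)$ with $t<\hat t\le b$ and $\hat K\le K$ such that
\[\hat t=b\qquad\text{or}\qquad|\hat KN:N|<|KN:N|.\]
\end{lemma}

\begin{proof}
Let $y=\sigma x$, and let $S$ be the given generating set of $K$.
We compute $M=K\cap N$ as the kernel of the action of $K$ on $\CB$.
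This is a normal subgroup of $K$.
Define
\[\tau\colon M\to U_t/U_b,\qquad\tau(\nu)=\nu y-y+U_b,\]
and let $T$ be the preimage of $\tau(M)$ in $U_t$.

\begin{claim}\label{cl:translations}
For all $\nu\in M$ and $z\in y+U_t$ we have $\nu z-z+U_b=\tau(\nu)$.
The map $\tau$ is a homomorphism, and $T$ is a $K$-invariant subspace.
\end{claim}

\begin{subproof}
The breakpoint preceding $b$ is at most $t$, so $[U_t,N]\subseteq U_b$ by \ref{it:B2}.
Applying this to $z-y$ gives the first assertion.
For $\nu,\nu'\in M$ we have
\[\nu\nu'y-y=\big(\nu(\nu'y)-\nu'y\big)+(\nu'y-y)\]
and $\nu'y\in y+U_t$, so $\tau(\nu\nu')=\tau(\nu)+\tau(\nu')$.
Hence $T$ is a subspace.
For $g\in K$ we have $g(\nu y-y)=(g\nu g^{-1})(gy)-gy$ and $gy\in y+U_t$.
So $g(\nu y-y)+U_b=\tau(g\nu g^{-1})$, and $T$ is $K$-invariant.
\end{subproof}

In particular, $T$ is spanned by $U_b$ and the vectors $\nu y-y$ for the generators $\nu$ of $M$.
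For $t\le j\le b$ let
\[Q_j=\{g\in K\mid gy-y\in T+U_j\}.\]
This is the stabilizer in $K$ of the image of $y$ in $V/(T+U_j)$.
So it is a subgroup, it contains $M$, and it does not change if $y$ is replaced by another vector of $y+T$.
Moreover, $Q_t=K$.
Let $u$ be the largest $j\in\{t,\dots,b\}$ with $Q_j=K$.
We find $u$ by testing, for all $j$ and all $g\in S$ in parallel, whether $gy-y\in T+U_j$.

Next, we move directly to coordinate $u$.
Let $z$ be the least vector of $y+T$.
Using Lemma~\ref{lem:toolkit}\ref{it:preimage}, compute $\mu\in M$ with $\tau(\mu)=z-y+U_b$.
Let $y'=\mu y$ and
\[K'=\{g\in G\mid gy'-y'\in U_u\}.\]
Since $y'-y\in T\subseteq U_t$, we have $K'\le K$.

\begin{claim}\label{cl:jump}
The triple $(u,\mu\sigma,K')$ is a state, $K'M=K$, and $K'$ can be computed in $\NC$.
\end{claim}

\begin{subproof}
Since $Q_u=K$, we have $x^*\in Ky\subseteq y+T+U_u$.
So the first $u$ coordinates of $x^*$ are those of a vector in $y+T$, and hence they are lexicographically at least those of $z$.
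On the other hand, $y'$ lies in $Ky$ and agrees with $z$ in the first $b\ge u$ coordinates.
Thus $y'-x^*\in U_u$, and the triple is a state.

For every $g\in S$ we have $gy'-y'\in T+U_u$.
So by Lemma~\ref{lem:toolkit}\ref{it:preimage}, applied to $\tau$ modulo $U_u$, we can compute $\nu_g\in M$ with
\[\nu_gy-y\equiv y'-gy'\pmod{U_u}.\]
Claim~\ref{cl:translations}, applied to the vector $gy'$, gives $\nu_ggy'\equiv y'\pmod{U_u}$.
That is, $\nu_gg\in K'$.
By the same claim, $K'\cap M$ is the kernel of $\tau$ modulo $U_u$, which we compute by Lemma~\ref{lem:toolkit}\ref{it:kernel}.
Let $R\le K'$ be generated by this kernel and the elements $\nu_gg$ for $g\in S$.
Then $RM=K$, and therefore $K'=R(K'\cap M)=R$.
\end{subproof}

If $u=b$, we return the state from Claim~\ref{cl:jump}.
So suppose that $u<b$, in which case $Q_{u+1}\ne K$.
For $g\in K'$, let $\chi(g)$ be coordinate $u+1$ of $gy'-y'$.
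By \ref{it:B1}, the group $G$ acts trivially on $U_u/U_{u+1}$.
So $\chi\colon K'\to\FF_p$ is a homomorphism, and it does not change if $y'$ is replaced by another vector of $y'+U_u$.
Let $\hat K=\ker\chi$.
Then
\begin{equation}\label{eq:drop}
\hat KM\le Q_{u+1}\ne K=K'M.
\end{equation}
In particular, $\chi$ is not trivial, so some generator of $K'$ lies outside $\hat K$.
For a suitable power $h$ of this generator, coordinate $u+1$ of $hy'$ is zero.
Since $x^*$ is the least vector of $K'y'$, it follows that $hy'-x^*\in U_{u+1}$.
An element of $G$ that fixes $hy'$ modulo $U_{u+1}$ lies in $K'$, and an element of $K'$ does so exactly if it lies in $\hat K$.
Hence $(u+1,h\mu\sigma,\hat K)$ is a state.
We compute it by Lemma~\ref{lem:toolkit}\ref{it:kernel} and return it.
Since $M=K\cap N$, inequality~\eqref{eq:drop} gives
\[|\hat KN:N|=|\hat KM:M|<|K:M|=|KN:N|.\qedhere\]
\end{proof}

Iterating the lemma yields the precise form of our result for $p$-groups.

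\begin{theorem}\label{thm:strings}
For every fixed $r\ge1$ there are uniform circuits of polynomial size and depth $\tO(\sqrt n)$ with the following property.
Given a list $S$ of generators of a $p$-group $G\le\Sym([n])$ and a string $x\colon[n]^r\to\Sigma$, they compute an element $\sigma\in G$ and the group $\Aut_G(\sigma x)$.
The string $\sigma x$ depends only on $S$, $\Sigma$ and the orbit $Gx$.

Consequently, $\Aut_G(x)$ and $\Iso_G(x,y)$ can be computed within the same bounds.
\end{theorem}

\begin{proof}
We may assume that $G\ne1$, so that $p\le n$.
Apply Lemma~\ref{lem:blocks} with $s=\lceil\sqrt n\,\rceil$ to obtain $\CB$, and compute the kernel $N$.
By Lemmas~\ref{lem:length} and~\ref{lem:basis}, we obtain an adapted basis of $V=\FF_p^{[n]^r\times\Sigma}$ of length $L\le r(s-1)+1$.
This basis depends only on $S$ and $\Sigma$.
We identify $x$ with the characteristic vector of $\{(\bar\alpha,x(\bar\alpha))\mid\bar\alpha\in[n]^r\}$.
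This identification is injective and commutes with the action of $G$.

Starting from the state $(0,1,G)$, we apply Lemma~\ref{lem:round} until $t=m$.
At most $L$ rounds end at a breakpoint.
The index $|KN:N|$ is a power of $p$ that never increases, and it decreases in each of the other rounds.
So the number of rounds is at most
\begin{equation}\label{eq:rounds}
L+\log_p|G:N|\;\le\;r(s-1)+1+2n/s\;=\;O(\sqrt n).
\end{equation}
After each round we reduce the number of generators of $K$ to at most $n^2$ by Lemma~\ref{lem:toolkit}\ref{it:gens}.
Thus all states have size bounded by one polynomial, and every round can be carried out by a copy of the same $\NC$ circuit, which leaves a state with $t=m$ unchanged.
In the final state, $\sigma x=x^*$ and $K=\Aut_G(x^*)$.
Given the basis, $x^*$ depends only on the orbit.

For the last assertion, note that $\Aut_G(x)=\sigma^{-1}K\sigma$.
If the algorithm returns $\sigma'$ on input $y$, then $\Iso_G(x,y)=\sigma'^{-1}K\sigma$ if $\sigma x=\sigma'y$, and $\Iso_G(x,y)=\emptyset$ otherwise.
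\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups-intro}]
A nilpotent group $G$ is the direct product of its Sylow subgroups $G_p$, and $G_p$ is generated by the $p$-parts of the generators of $G$.
These are computed cycle by cycle: on a cycle of $g$ of length $p^a\ell$ with $p\nmid\ell$, the $p$-part of $g$ acts as $g^c$, where $c\equiv1\pmod{p^a}$ and $c\equiv0\pmod\ell$.
Every subgroup of $G$ is the product of its intersections with the groups $G_p$.
In particular, $\Aut_G(x)=\prod_p\Aut_{G_p}(x)$.
So (a) follows by applying Theorem~\ref{thm:strings} to all primes $p\le n$ in parallel.

For (b), let the nilpotent group $G\times H$ act on $\Omega\times\{1,2\}$, with $G$ acting on the first copy of $\Omega$ and $H$ on the second.
The stabilizer of the binary relation $\{((\alpha,1),(\alpha,2))\mid\alpha\in\Omega\}$ is $\{(g,g)\mid g\in G\cap H\}$.
For (c), given $h_1,\dots,h_q$, color each pair $(\alpha,\beta)$ by the set $\{i\mid h_i\alpha=\beta\}$.
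At most $n^2$ colors occur, and the stabilizer of this coloring is the centralizer.
\end{proof}

The next example shows that the bound in~\eqref{eq:rounds} cannot be improved by choosing $N$ differently.

\begin{example}\label{ex:tight}
Let $n$ be a power of two, and let $G$ be the automorphism group of the complete binary tree, acting on its $n$ leaves.
Let $1\ne N\trianglelefteq G$.
The orbits of $N$ are the leaf sets of the subtrees of some size $c\ge2$.
Hence $\log_2|G:N|\ge n/c-1$.
Let $A$ be the leaf set of a subtree of size $c/2$, let $a\in G$ be a cycle on $A$ that fixes all other leaves, and choose $\nu\in N$ with $\nu(A)\cap A=\emptyset$.
Then $a\nu a^{-1}\nu^{-1}\in N$ has a cycle of length $c/2$, so $[\FF_2^n,N;c/2-1]\ne0$.
Therefore $L+\log_2|G:N|\ge c/2+n/c-1\ge\sqrt{2n}-1$.
\end{example}

\section{Trivalent Graphs}\label{sec:graphs}

To prove Theorem~\ref{thm:graphs-intro}, we associate with a trivalent graph and one of its edges a binary tree whose leaves are the vertices of the graph.
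The automorphism group of this tree is the $2$-group to which we apply Theorem~\ref{thm:strings}.

\subsection{Binary Hierarchies}

A \emph{binary hierarchy} on a finite nonempty set $A$ is a family $\CH$ of nonempty subsets of $A$ such that
\begin{enumerate}[label=(H.\arabic*),leftmargin=*]
\item $\CH$ contains $A$ and all singletons,
\item any two members of $\CH$ are nested or disjoint, and
\item every member that is not a singleton is the disjoint union of two other members.
\end{enumerate}
We view $\CH$ as a rooted tree with leaf set $A$, in which every inner node has two unordered children.
A set with one or two elements has exactly one binary hierarchy.
For $\emptyset\ne W\subseteq A$, the nonempty sets $B\cap W$ with $B\in\CH$ form a binary hierarchy $\CH|_W$ on $W$.
We call a construction \emph{invariant} if every isomorphism between two inputs induces an isomorphism between the outputs.

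\begin{lemma}\label{lem:tree}
Given a binary hierarchy $\CH$ on a set $A$ of size $m$, one can compute in $\NC$ a bijection $\lambda\colon A\to[m]$ and a list of generators of $\Aut(\lambda(\CH))$.
Both $\lambda(\CH)$ and the list depend only on the isomorphism type of $\CH$.
Moreover, $\Aut(\lambda(\CH))$ is a $2$-group.
\end{lemma}

\begin{proof}
Lindell's logarithmic-space algorithm~\cite{Lindell92} assigns to each rooted tree a word such that two trees receive the same word if and only if they are isomorphic.
We order the two children of every inner node by the words of their subtrees, breaking ties arbitrarily.
By induction on the height, the resulting ordered tree depends only on the isomorphism type of $\CH$.
Let $\lambda$ number its leaves from left to right.

The children of a node of $\lambda(\CH)$ are adjacent intervals.
If their subtrees are isomorphic, then they are equal as ordered trees, so the permutation that exchanges the two intervals by translation is an automorphism.
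By induction on the height, these exchanges generate $\Aut(\lambda(\CH))$, and if there are $q$ of them, then this group has order $2^q$.
\end{proof}

The key step is to transfer a hierarchy from a set to a family of its subsets.

\begin{lemma}\label{lem:subsets}
There is an invariant $\NC$ construction that, given a binary hierarchy $\CH$ on $A$ and a nonempty family $(S_z)_{z\in Z}$ of distinct subsets of $A$, returns a binary hierarchy on $Z$.
\end{lemma}

\begin{proof}
Compute $\lambda$ and $P=\Aut(\lambda(\CH))$ by Lemma~\ref{lem:tree}.
Lemma~\ref{lem:basis}, applied to $P$ and its trivial subgroup, gives $P$-invariant subspaces
\[\FF_2^m=U_0\supset U_1\supset\dots\supset U_m=0\]
with one-dimensional factors.
They depend only on the isomorphism type of $\CH$.
Let $v_z\in\FF_2^m$ be the characteristic vector of $\lambda(S_z)$, and write $z\sim_tz'$ if $v_z-v_{z'}\in U_t$.
The relation $\sim_0$ has a single class, and $\sim_m$ is equality.
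Each class of $\sim_t$ is the union of at most two classes of $\sim_{t+1}$.
So the classes of all the relations $\sim_t$ form a binary hierarchy on $Z$, which we return.

Now let $\varphi$ be an isomorphism to a second input, for which the algorithm chooses the bijection $\lambda'$.
Then $\lambda'\varphi\lambda^{-1}$ is an automorphism of $\lambda(\CH)=\lambda'(\varphi(\CH))$.
It therefore preserves every $U_t$, and so $\varphi$ respects every relation $\sim_t$.
\end{proof}

\subsection{Canonization}

Lemma~\ref{lem:subsets} allows us to double the number of layers covered in each step.

\begin{lemma}\label{lem:hierarchy}
There is an invariant $\NC$ construction that, given a connected trivalent graph $X$ and an edge $e$ of $X$, returns a binary hierarchy on $V(X)$.
\end{lemma}

\begin{proof}
Let $n=|V(X)|$, and let $L_i$ be the set of vertices at distance $i$ from the two endpoints of $e$.
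We form a directed graph from the edges between consecutive layers, directed from $L_i$ to $L_{i+1}$, and a new vertex $\rho$ with arcs to both vertices of $L_0$.
Every vertex of $X$ has a neighbor in the preceding layer or is an endpoint of $e$.
So all out-degrees are at most two.
Let $D_j(v)$ be the set of endpoints of directed paths of length $j$ that start at $v$.
Then $L_i=D_{i+1}(\rho)$.

We define a binary hierarchy $\CH_j(v)$ on every nonempty set $D_j(v)$ with $j\in[n]$.
For $j=1$ the set has at most two elements, and there is no choice.
For $j\ge2$, let $j_1=\lfloor j/2\rfloor$ and $j_2=\lceil j/2\rceil$, and set
\[W=\{w\in D_{j_1}(v)\mid D_{j_2}(w)\ne\emptyset\},\qquad A=\{(w,z)\mid w\in W,\ z\in D_{j_2}(w)\}.\]
We obtain a binary hierarchy on $A$ by substituting $\CH_{j_2}(w)$ for each leaf $w$ of $\CH_{j_1}(v)|_W$.
Its members are the sets $\{(w,z)\in A\mid w\in B\}$ with $B\in\CH_{j_1}(v)|_W$ and the sets $\{w\}\times B'$ with $w\in W$ and $B'\in\CH_{j_2}(w)$.
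For $z\in D_j(v)$, let $S_z$ be the set of pairs in $A$ with second entry $z$.
These sets are nonempty and pairwise disjoint, hence distinct.
Let $\CH_j(v)$ be the hierarchy that Lemma~\ref{lem:subsets} returns for them.

By induction on $j$, every isomorphism $\varphi\colon(X,e)\to(X',e')$, extended to the new vertices, maps $\CH_j(v)$ to $\CH_j(\varphi(v))$.
The hierarchies are computed in $\lceil\log_2n\rceil$ phases.
Phase $k$ treats all $v$ and all $j$ with $2^{k-1}<j\le2^k$ in parallel.
Each set $A$ has at most $n^2$ elements, and each output is a hierarchy on at most $n$ elements, so the whole computation is in $\NC$.
Finally, we return the union of the hierarchies $\CH_{i+1}(\rho)$ on the nonempty layers $L_i$, together with all sets $L_0\cup\dots\cup L_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs-intro}]
Suppose first that $X$ is connected and has an edge.
We do the following for all edges $e$ in parallel.
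Compute the hierarchy $\CH_e$ of Lemma~\ref{lem:hierarchy}.
Then compute the bijection $\lambda_e\colon V(X)\to[n]$ and the generators of the $2$-group $P_e=\Aut(\lambda_e(\CH_e))$ by Lemma~\ref{lem:tree}.
Regard the adjacency matrix of $\lambda_e(X)$ as a string $[n]^2\to\{0,1\}$, and apply Theorem~\ref{thm:strings} to obtain $\sigma_e\in P_e$.
Let
\[\kappa_e=\sigma_e\lambda_e\qquad\text{and}\qquad X_e=\kappa_e(X).\]

Let $\varphi\colon X\to X'$ be an isomorphism and $e'=\varphi(e)$.
Since $\varphi(\CH_e)=\CH_{e'}$, the computations for $(X,e)$ and $(X',e')$ use the same hierarchy on $[n]$ and the same list of generators.
Moreover, $\lambda_{e'}\varphi\lambda_e^{-1}$ lies in $P_e$ and maps $\lambda_e(X)$ to $\lambda_{e'}(X')$.
So Theorem~\ref{thm:strings} gives
\begin{equation}\label{eq:invariance}
X_e=X'_{e'}\qquad\text{and}\qquad\kappa_{e'}\varphi\kappa_e^{-1}\in\Aut_{P_e}(X_e).
\end{equation}
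Choose an edge $f$ for which the adjacency matrix of $X_f$ is lexicographically least.
By~\eqref{eq:invariance}, the graph $X_f$ depends only on the isomorphism type of $X$, so $\kappa_f$ is a canonical labeling.

For every edge $e$ with $X_e=X_f$, the map $\kappa_e^{-1}\kappa_f$ is an automorphism of $X$.
So are the elements of $\kappa_f^{-1}\Aut_{P_f}(X_f)\kappa_f$, and Theorem~\ref{thm:strings} provides generators of this group.
If $\varphi\in\Aut(X)$ and $e=\varphi(f)$, then~\eqref{eq:invariance} gives $X_e=X_f$ and
\[\varphi\in(\kappa_e^{-1}\kappa_f)\cdot\kappa_f^{-1}\Aut_{P_f}(X_f)\kappa_f.\]
Hence we have found generators of $\Aut(X)$.

For an arbitrary trivalent graph, we treat all connected components in parallel, isolated vertices being trivial.
We sort the components by their canonical forms and label them consecutively.
The automorphism group is generated by the automorphism groups of the components and by the exchanges of two components with equal canonical forms along their canonical labelings.

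The algorithm makes $O(n)$ calls to Theorem~\ref{thm:strings}, all in parallel and for groups of degree at most $n$.
Everything else is in $\NC$.
So the size is polynomial and the depth is $\tO(\sqrt n)$.
\end{proof}

\section{Conclusion}

We have shown that set stabilizers and intersections of nilpotent permutation groups, and canonical forms of trivalent graphs, can be computed in depth $\tO(\sqrt n)$ with polynomial work.
Whether any of these problems is in $\NC$ remains open.
The reduction in Section~\ref{sec:graphs} makes a single round of oracle calls, so a faster canonization algorithm for binary relations under $2$-groups would carry over to trivalent graphs with only a polylogarithmic additive loss.
By Example~\ref{ex:tight}, an improvement cannot come merely from a better choice of the normal subgroup in our bound.

A second question concerns larger degrees.
The automorphisms that fix an edge of a connected graph of maximum degree four form a solvable group, but not necessarily a nilpotent one.
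The permutation modules of such a group need not have an invariant flag with one-dimensional factors, and Lemma~\ref{lem:round} relies on one.
Can set stabilizers in solvable groups be computed in depth $n^{1-\varepsilon}$ with polynomial work?

\begin{thebibliography}{99}

\bibitem{BabaiL83}
L.~Babai and E.~M. Luks.
Canonical labeling of graphs.
In \emph{Proc.\ 15th STOC}, pages 171--183, 1983.

\bibitem{BabaiLS87}
L.~Babai, E.~M. Luks, and \'A.~Seress.
Permutation groups in NC.
In \emph{Proc.\ 19th STOC}, pages 409--420, 1987.

\bibitem{BorodinGH82}
A.~Borodin, J.~von zur Gathen, and J.~Hopcroft.
Fast parallel matrix and GCD computations.
\emph{Information and Control}, 52(3):241--256, 1982.

\bibitem{DattaLNTW09}
S.~Datta, N.~Limaye, P.~Nimbhorkar, T.~Thierauf, and F.~Wagner.
Planar graph isomorphism is in log-space.
In \emph{Proc.\ 24th CCC}, pages 203--214, 2009.

\bibitem{EickLO02}
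B.~Eick, C.~R. Leedham-Green, and E.~A. O'Brien.
Constructing automorphism groups of $p$-groups.
\emph{Communications in Algebra}, 30(5):2271--2295, 2002.

\bibitem{ElberfeldS17}
M.~Elberfeld and P.~Schweitzer.
Canonizing graphs of bounded tree width in logspace.
\emph{ACM Transactions on Computation Theory}, 9(3):12:1--12:29, 2017.

\bibitem{GalilHLSW87}
Z.~Galil, C.~M. Hoffmann, E.~M. Luks, C.~P. Schnorr, and A.~Weber.
An $O(n^3\log n)$ deterministic and an $O(n^3)$ Las Vegas isomorphism test for trivalent graphs.
\emph{Journal of the ACM}, 34(3):513--531, 1987.

\bibitem{GreenlawHR95}
R.~Greenlaw, H.~J. Hoover, and W.~L. Ruzzo.
\emph{Limits to Parallel Computation: P-Completeness Theory}.
Oxford University Press, 1995.

\bibitem{KarpUW88}
R.~M. Karp, E.~Upfal, and A.~Wigderson.
The complexity of parallel search.
\emph{Journal of Computer and System Sciences}, 36(2):225--253, 1988.

\bibitem{Levet26}
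M.~Levet.
Parallel algorithms for group isomorphism via code equivalence.
arXiv:2604.13953, 2026.

\bibitem{Lindell92}
S.~Lindell.
A logspace algorithm for tree canonization.
In \emph{Proc.\ 24th STOC}, pages 400--404, 1992.

\bibitem{Luks82}
E.~M. Luks.
Isomorphism of graphs of bounded valence can be tested in polynomial time.
\emph{Journal of Computer and System Sciences}, 25(1):42--65, 1982.

\bibitem{Luks86}
E.~M. Luks.
Parallel algorithms for permutation groups and graph isomorphism.
In \emph{Proc.\ 27th FOCS}, pages 292--302, 1986.

\bibitem{Luks92}
E.~M. Luks.
Computing in solvable matrix groups.
In \emph{Proc.\ 33rd FOCS}, pages 111--120, 1992.

\bibitem{LuksM88}
E.~M. Luks and P.~McKenzie.
Parallel algorithms for solvable permutation groups.
\emph{Journal of Computer and System Sciences}, 37(1):39--62, 1988.

\bibitem{Mulmuley87}
K.~Mulmuley.
A fast parallel algorithm to compute the rank of a matrix over an arbitrary field.
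\emph{Combinatorica}, 7(1):101--104, 1987.

\bibitem{Schwingel00}
R.~Schwingel.
\emph{Two Matrix Group Algorithms with Applications to Computing the Automorphism Group of a Finite $p$-Group}.
PhD thesis, Queen Mary, University of London, 2000.

\end{thebibliography}

\end{document}
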